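\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{The Covert Message and Key Capacity Region of Quantum State-Dependent Channels}
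\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a finite-dimensional quantum channel whose transmitter is entangled with the channel state, and which is used to send covert messages, to send covert secure messages, and to generate a covert secret key. ZivariFard, Chou, and Wang gave single-letter inner bounds for these tasks. We prove a matching converse for the regularization of their bounds. It gives the covert secure capacity of every channel, and it gives the entire capacity region whenever that capacity is positive. The warden's state is constrained exactly in the formula, although a code only has to be approximately covert. The regularization is needed: for a qubit channel, the single-letter region is the origin while the capacity region has an interior point. When the covert secure capacity is zero, the region collapses to a segment on one of two axes, and we show that the formula can fail on either axis. Finally, when the state is classical and known at both ends, we obtain single-letter regions for Hadamard channels and for classical channels that need not be degraded.
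\end{abstract}

\section{Introduction}
A transmission is covert if a warden cannot tell it from silence. Over a typical memoryless channel, only $O(\sqrt n)$ bits can be sent covertly in $n$ uses \cite{Bash13,Bloch16,WWZ16}. The rate can be positive when the transmitter can imitate the warden's innocent output with informative inputs \cite{WWZ16}. Channel state information (CSI) at the transmitter is one source of this ability. For classical channels it is exploited in \cite{LWKW18} and \cite{ZBN22}.

ZivariFard, Chou, and Wang \cite{ZCW} carried the problem over to quantum channels, where the CSI is a system entangled with the channel state, and they added key generation. From one-shot bounds they derived single-letter inner bounds for two security metrics \cite[Theorems~2 and~6]{ZCW}. Their converses concern classical channels with CSI at both terminals, and the converse for the region under the first metric assumes a degraded warden. Later work treats quantum multiple-access channels \cite{ZW26} and channels without a state \cite{ZWA26}. The latter finds the covert capacity of classical channels and an achievable rate for quantum channels. We know of no matching converse at positive rates for general quantum channels, with or without a state.

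In this paper we supply that converse. We treat both metrics of \cite{ZCW} at once and allow a pre-shared key of any rate, including zero. Theorem~\ref{thm:main} identifies the capacity region with the regularization of the bounds of \cite{ZCW}, except possibly on two coordinate axes. Example~\ref{ex:qubit} shows that the region can be strictly larger than those bounds. Theorem~\ref{thm:forms} removes the auxiliary variable from the formula. Theorem~\ref{thm:single} gives single-letter cases and removes the degradedness assumption of \cite[Theorem~4]{ZCW}. Theorem~\ref{thm:silent} leaves only two situations in which the formula can fail on an axis, and Theorem~\ref{thm:fail} shows that it does fail in both.

Fano's inequality alone does not give the converse. It produces an input ensemble under which the warden's state is \emph{close} to the innocent state. The coding theorem needs \emph{equality}, because a discrepancy in one block is repeated in every block and is eventually detected. The discrepancy cannot simply be subtracted at the input, since the inverse of $n$ uses of the warden's channel, if it exists, can have exponentially large norm. We instead replace the ensemble by one whose average input is exactly independent and identically distributed (i.i.d.), while keeping three conditional entropies asymptotically unchanged (Lemma~\ref{lem:decor}).

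Closely related work concerns entanglement cost. Several recent papers prove that a correlated state of $n$ pairs costs at least $n$ times as much as its average one-pair marginal \cite{EC1,EC2,EC3,EC4,EC5}. That result is the one-sided case of Lemma~\ref{lem:decor} for a single entropy, and we claim no novelty for it or for the use of random permutations. Here one ensemble must keep the receiver's entropy small while keeping the entropies of the channel state and of the warden large. We know of no reference for this simultaneous two-sided form, and we prove it in full. Our $\chi^2$ estimate is in the spirit of the classical results of Han and Niles-Weed \cite{HNW24}. The direct part is the scheme of \cite{ZCW}, which builds on \cite{Dupuis09,AHW20,Bunin20}.

\textit{Notation:} All systems are finite-dimensional and $\log$ is to base two. We write $\pi_K$ for the uniform state of a classical register $K$, $h_2$ for the binary entropy, and $F(\rho,\sigma)=\norm{\sqrt\rho\sqrt\sigma}_1$ for the fidelity. An \emph{ensemble} is a state $\rho_{UX^n}$ in which $U$ is classical with a finite alphabet. Its \emph{average marginal} is $\bar\rho=\frac1n\sum_t\rho_{X_t}$. We use the following standard facts \cite{Wilde}.
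\begin{itemize}
\item Uhlmann's theorem, and the inequalities $1-F\le\frac12\norm{\rho-\sigma}_1\le\sqrt{1-F^2}$.
\item Gentle measurement: $\norm{\rho-P\rho P}_1\le2\sqrt{1-\Tr P\rho}$ for a projector $P$.
\item Continuity \cite{Winter16}: if $\frac12\norm{\rho-\sigma}_1\le\epsilon$ and $\dim Y\le D$, then
\begin{equation}\label{eq:afw}
|H(Y|Z)_\rho-H(Y|Z)_\sigma|\le\kappa_D(\epsilon)\triangleq2\epsilon\log D+(1+\epsilon)h_2\Big(\frac{\epsilon}{1+\epsilon}\Big).
\end{equation}
The function $\kappa_D$ is concave and increasing.
\end{itemize}

\section{Problem Statement}
The channel $\calN_{AS\to BE}$ has input $A$, state system $S$, receiver output $B$, and warden output $E$. Its marginals are $\calN_B$ and $\calN_E$. In each use the transmitter holds the part $\bar S$ of a pure state $\ket{\rho_{\bar SS}}$. By restricting $S$ we may assume that $\rho_S$ has full rank. An idle transmitter sends a fixed state $\phi_0$, and the warden then sees $\rho_0\triangleq\calN_E(\phi_0\otimes\rho_S)$.

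\begin{definition}
A code of length $n$ carries a message $M=(M_1,M_2)$, uses a pre-shared key $L$, and generates a key $K$. The alphabets of $M_1,M_2,L,K$ have sizes $\lfloor2^{nR_1}\rfloor,\lfloor2^{nR_2}\rfloor,\lfloor2^{nR_0}\rfloor,\lfloor2^{nR_K}\rfloor$. The triple $(M_1,M_2,L)$ is uniform and independent of the CSI. The code consists of
\begin{itemize}
\item for each $(m,l)$, an encoding channel from $\bar S^n$ to $A^n$ and the classical register $K$;
\item for each $l$, a measurement on $B^n$ with outcome $(\hat M,\hat K)$.
\end{itemize}
We write $\hat\rho$ for the states induced by the code, and we put $R\triangleq R_1+R_2$.
\end{definition}

\begin{definition}
Given $R_0\ge0$, the triple $(R_1,R_2,R_K)$ is achievable if there are codes such that, as $n\to\infty$,
\begin{subequations}
\begin{align}
\bbP\{(\hat M,\hat K)\ne(M,K)\}&\to0,\label{eq:rel}\\
\norm{\hat\rho_{M_2KE^n}-\pi_{M_2}\otimes\pi_K\otimes\rho_0^{\otimes n}}_1&\to0,\label{eq:cov}\\
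\norm{\hat\rho_{MLK}-\pi_{ML}\otimes\pi_K}_1&\to0.\label{eq:ind}
\end{align}
\end{subequations}
The capacity region $\calC(R_0)$ is the closure of the set of achievable triples. Its extents along the three axes are the covert capacity $C_{\rm CC}(R_0)$, the covert secure capacity $C_{\rm CSC}(R_0)$, and the covert secret key capacity $C_{\rm CSK}(R_0)$.
\end{definition}

Thus $M_1$ is covert, while $M_2$ and $K$ are covert and secret. The first problem of \cite{ZCW}, with region $\calC_{\rm CC\text{-}CSK}$, is the case $R_0=R_2=0$. The second, with region $\calC_{\rm CSC\text{-}CSK}$, is the case $R_0=R_1=0$. In the second problem \eqref{eq:ind} follows from \eqref{eq:cov}. In the first it is implicit in \cite{ZCW}, whose converse uses $H(M,K)=n(R+R_K)$. Remark~\ref{rem:ind} gives the region without it.

\section{Covert Communication and Covert Secret Key Generation}
We first state and prove the capacity theorem. We then give two other forms of the formula and two single-letter cases.

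\subsection{Asymptotic Results}
An ensemble $\rho_{UA^nS^n}$ is \emph{admissible} if $\rho_{S^n}=\rho_S^{\otimes n}$ and $\calN_E^{\otimes n}(\rho_{A^nS^n})=\rho_0^{\otimes n}$. Let $\calG_n$ be the set of triples
\[
g=(g_B,g_S,g_E)=\tfrac1n\big(I(U;B^n),\,I(U;S^n),\,I(U;E^n)\big)
\]
of admissible ensembles, and let $\calG$ be the closure of $\bigcup_n\calG_n$. The set $\calG$ is compact. It contains $0$, and it is convex because tensor products of admissible ensembles are admissible. Define
\begin{equation}\label{eq:poly}
\calP(g)\triangleq\left\{(R_1,R_2,R_K)\ge0:\ \begin{aligned}R_1+R_2&\le g_B-g_S\\R_2+R_K&\le g_B-g_E+R_0\\R_1+R_2+R_K&\le g_B\end{aligned}\right\}
\end{equation}
and
\[
\calR_n(R_0)\triangleq\bigcup_{g\in\calG_n}\calP(g),\qquad
\calR(R_0)\triangleq\bigcup_{g\in\calG}\calP(g),\qquad
\Gamma(R_0)\triangleq\max_{g\in\calG}\min\{g_B-g_S,\ g_B-g_E+R_0\}.
\]
The regions in \cite[Theorems~2 and~6]{ZCW} are the slices $R_2=0$ and $R_1=0$ of $\calR_1(0)$.

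\begin{theorem}[Capacity Region]\label{thm:main}
The following hold for every channel and every $R_0\ge0$.
\begin{enumerate}
\item $\calC(R_0)\subseteq\calR(R_0)$ and $C_{\rm CSC}(R_0)=\Gamma(R_0)$.
\item If $\Gamma(R_0)>0$, then $\calC(R_0)=\calR(R_0)=\overline{\bigcup_n\calR_n(R_0)}$.
\item If $\Gamma(R_0)=0$, then $\calR(R_0)$ lies in the $R_1$ axis or in the $R_K$ axis.
\end{enumerate}
In particular, $\calC(R_0)$ and $\calR(R_0)$ always coincide outside these two axes.
\end{theorem}

The converse rests on the next lemma. Fix finitely many channels $\Lambda_j$ from a system $X$ to systems $Y_j$. For an ensemble $\rho_{UX^n}$, let $h(\rho)$ be the vector with entries $\frac1nH(Y_j^n|U)$, evaluated after applying $\Lambda_j^{\otimes n}$. For a state $\theta$ of $X$, let $\calH(\theta)$ be the closure of the set of vectors $h(\rho)$ over all $n$ and all ensembles with $\rho_{X^n}=\theta^{\otimes n}$.

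\begin{lemma}[Decorrelation]\label{lem:decor}
Let $\rho^{(1)},\rho^{(2)},\dots$ be ensembles of arbitrary lengths whose average marginals converge to $\theta$. Then every limit point of $h(\rho^{(i)})$ lies in $\calH(\theta)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:decor}.
\end{proof}

We apply the lemma with $X=AS$ and the channels $\calN_B$, $\Tr_A$, and $\calN_E$. Let
\[
\Theta\triangleq\{\theta_{AS}:\ \theta_S=\rho_S,\ \calN_E(\theta)=\rho_0\},
\]
and write $\theta_B=\calN_B(\theta)$. If $\theta\in\Theta$, then every ensemble with average $\theta^{\otimes n}$ is admissible. Hence
\begin{equation}\label{eq:Gtheta}
\calG_\theta\triangleq\big\{\big(H(\theta_B),H(\rho_S),H(\rho_0)\big)-h:\ h\in\calH(\theta)\big\}\subseteq\calG.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the converse, then the direct part, and then combine them.

\subsubsection*{Converse}
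Take codes that achieve $(R_1,R_2,R_K)$. Put $U=(M,K,L)$, and let $\theta^{(n)}$ be the average marginal of $\hat\rho_{UA^nS^n}$. We have
\begin{subequations}\label{eq:conv}
\begin{align}
nH(\theta^{(n)}_B)-H(B^n|U)&\overset{(a)}{\ge}I(U;B^n)\ge I(M,K;B^n|L)\overset{(b)}{\ge}n(R+R_K)-o(n),\\
nH(\rho_S)-H(S^n|U)&\overset{(c)}{=}I(K;S^n|M,L)\le nR_K,\\
nH(\rho_0)-H(E^n|U)&\overset{(d)}{=}I(M_1,L;E^n|M_2,K)+o(n)\le n(R_1+R_0)+o(n),
\end{align}
\end{subequations}
where
\begin{itemize}
\item[$(a)$] is subadditivity and concavity of entropy;
\item[$(b)$] uses Fano's inequality, \eqref{eq:rel}, and \eqref{eq:ind};
\item[$(c)$] holds because the encoder does not act on $S^n$, so that $S^n$ is in the state $\rho_S^{\otimes n}$ for every $(m,l)$;
\item[$(d)$] uses $H(E^n|M_2,K)=nH(\rho_0)+o(n)$, a consequence of \eqref{eq:cov} and \eqref{eq:afw}.
\end{itemize}
Moreover, $\theta^{(n)}_S=\rho_S$, and $\calN_E(\theta^{(n)})\to\rho_0$ by \eqref{eq:cov}. Pass to a subsequence along which $\theta^{(n)}\to\theta$ and $h(\hat\rho_{UA^nS^n})$ converges. Then $\theta\in\Theta$, and the limit of $h$ lies in $\calH(\theta)$ by Lemma~\ref{lem:decor}. By \eqref{eq:Gtheta} and \eqref{eq:conv}, some $g\in\calG_\theta$ satisfies
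\[
g_B\ge R+R_K,\qquad g_S\le R_K,\qquad g_E\le R_1+R_0.
\]
These inequalities imply $(R_1,R_2,R_K)\in\calP(g)$. Since $\calR(R_0)$ is compact, $\calC(R_0)\subseteq\calR(R_0)$.

\subsubsection*{Codebook Generation}
We now show that a rate triple is achievable if it satisfies the three inequalities in \eqref{eq:poly} strictly for some $g\in\calG_{n_0}$. We may assume $n_0=1$, by treating $n_0$ uses as one and sending $\phi_0$ in any leftover uses. Let $\rho_{UAS}$ be the ensemble. Choose $\gamma>0$ so small that $R_J\triangleq g_B-R-R_K-\gamma$ is positive and
\begin{equation}\label{eq:rates}
R_J+R_K>g_S,\qquad R_J+R_1+R_0>g_E,\qquad R_J+R_K+R<g_B.
\end{equation}
Draw codewords $u^n(j,k,m,l)$ independently from $p_U^{\otimes n}$, where $j$ takes $\lfloor2^{nR_J}\rfloor$ values.

We use two standard facts about such codebooks and a classical-quantum state $\rho_{UY}$. At a rate below $I(U;Y)$, the expected error of the best decoder vanishes \cite{HN03}. At a rate above $I(U;Y)$, the expected trace distance between the uniform mixture of the outputs and $\rho_Y^{\otimes n}$ vanishes \cite{CG24}.

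\subsubsection*{Encoding}
In the \emph{ideal state} $\tau_{MLKA^nS^n}$, the indices $(j,k,m,l)$ are uniform, $A^nS^n$ is in the state $\rho_{A^nS^n|u^n(j,k,m,l)}$, and $j$ is discarded. Let $\tau^{m,l}$ be this state conditioned on $(m,l)$. By Uhlmann's theorem, some isometry on $\bar S^n$ maps $\ket{\rho_{\bar SS}}^{\otimes n}$ to a vector whose overlap with a purification of $\tau^{m,l}$ is $F(\tau^{m,l}_{S^n},\rho_S^{\otimes n})$. The encoder applies this isometry, discards the purifying system, and measures $K$. Then
\[
\norm{\hat\rho^{m,l}_{KA^nS^n}-\tau^{m,l}}_1\le2\,\norm{\tau^{m,l}_{S^n}-\rho_S^{\otimes n}}_1^{1/2}.
\]
By the first inequality in \eqref{eq:rates} and Jensen's inequality, the expected distance between $\hat\rho_{MLKA^nS^n}$ and $\tau$ vanishes. It therefore suffices to check \eqref{eq:rel}--\eqref{eq:ind} for $\tau$.

\subsubsection*{Error, Covertness, and Security Analysis}
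Under $\tau$, condition \eqref{eq:ind} holds exactly. Given $l$, the receiver decodes $(j,k,m)$ by the third inequality in \eqref{eq:rates}. Given $(m_2,k)$, the warden sees a uniform mixture over $(j,m_1,l)$, which approaches $\rho_0^{\otimes n}$ by the second inequality. So the expected sum of the three quantities in \eqref{eq:rel}--\eqref{eq:ind} vanishes, and we fix a codebook that does at least as well as the expectation.

\subsubsection*{Completing the Proof}
Suppose that $\Gamma(R_0)>0$ is attained at $g^*$. Let $r\in\calP(g)$ with $g\in\calG$, and let $\lambda\in(0,1)$. Then $(1-\lambda)r$ satisfies the three inequalities strictly at $(1-\lambda)g+\lambda g^*\in\calG$, and hence at a nearby point of some $\calG_n$. So $(1-\lambda)r$ is achievable and lies in $\calR_n(R_0)$. This proves part 2.

The converse gives $C_{\rm CSC}(R_0)\le\Gamma(R_0)$. If $\Gamma(R_0)>0$, then $(0,\Gamma(R_0),0)\in\calP(g^*)$, which completes part 1.

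If $\Gamma(R_0)=0$, then $R_2=0$ throughout $\calR(R_0)$. A point with $R_1>0$ requires a triple with $g_B>g_S$ and $g_B+R_0\ge g_E$. A point with $R_K>0$ requires a triple with $g_B\ge g_S$ and $g_B+R_0>g_E$. If both triples existed, their midpoint would give $\Gamma(R_0)>0$. This proves part 3.
\end{proof}

The points $(1-\lambda)r$ have the same zero coordinates as $r$, so the theorem specializes to the two problems of \cite{ZCW}.

\begin{corollary}
For every channel, the covert secure capacity without a pre-shared key is
\[
C_{\rm CSC}(0)=\sup_n\ \sup_{\rho\text{ admissible}}\ \frac1n\Big[I(U;B^n)-\max\{I(U;S^n),I(U;E^n)\}\Big].
\]
If it is positive, then $\calC_{\rm CC\text{-}CSK}$ and $\calC_{\rm CSC\text{-}CSK}$ are the regularizations of the regions in \cite[Theorem~2]{ZCW} and \cite[Theorem~6]{ZCW}, respectively.
\end{corollary}

\begin{example}[Comparison with the Single-Letter Bounds]\label{ex:qubit}
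Let $S$ be trivial, let $A$ be a qubit, and let $\phi_0=\bbI/2$. The channel measures a uniformly chosen Pauli observable and obtains an eigenstate with Bloch vector $v$. The warden gets a qubit with Bloch vector $v$. The receiver gets an independent uniform sign $c$ and a qubit with Bloch vector $cv$, and this qubit is erased with probability $1/50$.

An input Bloch vector $r$ becomes $r/3$ at the warden and $cr/3$ at the receiver. The entropy of a qubit depends only on the length of its Bloch vector, so $I(U;B)=\frac{49}{50}I(U;E)$ for every one-letter ensemble. Hence $\calR_1(0)=\{0\}$.

For $n=2$, let $U$ select one of the four Bell states uniformly. This ensemble is admissible. Each unerased pair of output qubits has eigenvalues $\frac{1+3x}4,\frac{1-x}4,\frac{1-x}4,\frac{1-x}4$, with $x=1/9$ at the warden and $x=c_1c_2/9$ at the receiver. Let $\delta(x)$ be $2$ minus the entropy of this spectrum. Then
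\[
\delta(\tfrac19)=\tfrac13\log\tfrac43+\tfrac23\log\tfrac89\approx0.025062,\qquad
\delta(-\tfrac19)=\tfrac16\log\tfrac23+\tfrac56\log\tfrac{10}9\approx0.029175.
\]
Therefore $I(U;E^2)=\delta(\frac19)$, while $I(U;B^2)=(\frac{49}{50})^2\cdot\frac12[\delta(\frac19)+\delta(-\frac19)]\approx0.026045$. So $\Gamma(0)>0$, and $\calC(0)$ contains $(0.013,0,0)$, $(0,0.00049,0)$, and $(0,0,0.00049)$.
\end{example}

\begin{remark}[Weak Covertness]
The converse uses \eqref{eq:cov} only to obtain $\calN_E(\theta^{(n)})\to\rho_0$ and $H(E^n|M_2,K)\ge nH(\rho_0)-o(n)$. Both also hold if the relative entropy between the two states in \eqref{eq:cov} is $o(n)$. The first then follows from superadditivity and convexity, and the second by expanding the relative entropy. So $\calR(R_0)$ remains an outer bound under this requirement.
\end{remark}

\begin{remark}[Keys That May Depend on the Message]\label{rem:ind}
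Let $R_0=R_2=0$ and $\Gamma(0)>0$, and drop \eqref{eq:ind}. The region becomes the union over $g\in\calG$ of the rectangles $R\le g_B-g_S$, $R_K\le g_B-g_E$. For the converse, replace the right-hand sides of \eqref{eq:conv} by $H(M,K)$, $H(K|M)$, and $H(M|K)$, up to $o(n)$. For achievability, put $r=\max\{R+R_K-g_B,0\}$, apply Theorem~\ref{thm:main} to $(R-r,r,R_K-r)\in\calP(g)$, and declare $(M_2,K)$ to be the key.
\end{remark}

\subsection{Equivalent Forms of the Region}
The next result says that the constraint on $n$ letters may be tightened to an i.i.d.\ input, or relaxed to a constraint on one letter with no auxiliary variable.

\begin{theorem}\label{thm:forms}
Let $\calG'$ be the closure of $\bigcup_{\theta\in\Theta}\calG_\theta$. Replacing $\calG$ by $\calG'$ changes neither $\calR(R_0)$ nor $\Gamma(R_0)$. Moreover, $\calG'$ is the closure of the set of triples
\begin{equation}\label{eq:noaux}
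\Big(H(\bar\sigma_B)-\tfrac1nH(\sigma_{B^n}),\ \ H(\rho_S)-\tfrac1nH(\sigma_{S^n}),\ \ H(\rho_0)-\tfrac1nH(\sigma_{E^n})\Big),
\end{equation}
where $n\ge1$ and $\sigma$ is any state of $A^nS^n$ whose average marginal $\bar\sigma$ lies in $\Theta$.
\end{theorem}
\begin{proof}
An admissible ensemble $\rho$ has $\bar\rho\in\Theta$. Lemma~\ref{lem:decor}, applied to a constant sequence, gives $h(\rho)\in\calH(\bar\rho)$. The corresponding point of $\calG_{\bar\rho}$ has the same $g_S$ and $g_E$ as $\rho$, and its $g_B$ is no smaller because $H(B^n)\le nH(\bar\rho_B)$. The first claim follows by compactness.

With $U$ constant, Lemma~\ref{lem:decor} puts \eqref{eq:noaux} in $\calG_{\bar\sigma}$. Conversely, let $\rho_{UX^n}$ have average $\theta^{\otimes n}$. Form tensor products of its conditional states with frequencies tending to $p_U$. Their entropy vectors tend to $h(\rho)$, and their average marginals tend to $\theta$ within the support of $\theta$. The padding in Step~3 of Appendix~\ref{app:decor} makes the average marginal exactly $\theta$ with an arbitrarily small change in the entropy vector.
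\end{proof}

\subsection{Optimal Single-Letter Results}
Suppose that the channel measures $S$ in an eigenbasis of $\rho_S$, applies a channel $\calN^s_{A\to BE}$ on outcome $s$, and reveals $s$ to the receiver. This is the case of classical CSI known non-causally at both terminals. We call $\calN^s$ a \emph{Hadamard channel} if it is an isometry and its marginal to $E$ is a measurement followed by a state preparation. For such a channel, $E$ can be simulated from $B$ \cite{BHTW10}.

\begin{theorem}[Full CSI]\label{thm:single}
Suppose that every $\calN^s$ is classical, or that every $\calN^s$ is a Hadamard channel. Then $\calR(R_0)$ is the set of nonnegative triples that satisfy
\begin{align*}
R_1+R_2&\le I(W;B|S),\\
R_2+R_K&\le I(W;B|S)-I(W;E|S)+H(S|E)+R_0,\\
R_1+R_2+R_K&\le I(W;B|S)+H(S)
\end{align*}
for some $p_{W|S}$ and input states $\rho_{A|w,s}$ with $\rho_E=\rho_0$. This set is the capacity region whenever it contains a point with $R_2>0$.
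\end{theorem}

The proof is in Appendix~\ref{app:single}. For classical channels and $R_0=R_1=0$, this is the region of \cite[Theorem~7]{ZCW}. For $R_0=R_2=0$, it extends \cite[Theorem~4]{ZCW} to wardens that are not degraded, a case left open there.

\section{Channels With Zero Covert Secure Capacity}
We now examine the hypothesis $\Gamma(R_0)>0$. Let $V$ be the span of the supports of the states in $\Theta$. Call the channel \emph{silent} if
\begin{equation}\label{eq:silent}
\calN_B(Z)=\calN_B(\phi_0\otimes\Tr_AZ)\quad\text{for every operator $Z$ supported on $V$.}
\end{equation}
This condition involves only one channel use.

\begin{theorem}[Positive Rates]\label{thm:silent}
A silent channel carries no message at a positive rate, for any $R_0$. For a channel that is not silent,
\begin{enumerate}
\item $\Gamma(R_0)>0$, and hence $\calC(R_0)=\calR(R_0)$, for every $R_0>0$;
\item $C_{\rm CSK}(0)=\max\{g_B-g_E:\ g\in\calG,\ g_B\ge g_S\}$, and $\Gamma(0)>0$ if and only if $C_{\rm CSK}(0)>0$.
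\end{enumerate}
\end{theorem}
\begin{proof}
An admissible ensemble has its average marginal in $\Theta$, so it is supported on $V^{\otimes n}$. Under \eqref{eq:silent}, its output $B^n$ is obtained by applying a channel to $S^n$. Hence $g_B\le g_S$ on $\calG$, and Theorem~\ref{thm:main} gives $R=0$.

Now let a Hermitian $Z$ violate \eqref{eq:silent}, and put $\Delta=Z-\phi_0\otimes\Tr_AZ$. Since $\phi_0\otimes\rho_S\in\Theta$ and $\rho_S$ has full rank, $\Delta$ is supported on $V$. Also $\Tr_A\Delta=0$ and $\calN_B(\Delta)\ne0$. By convexity, some $\theta\in\Theta$ has support $V$. For small $t>0$, the equiprobable states $\theta\pm t\Delta$ form an admissible ensemble, and its triple $g^0$ has $g^0_B>g^0_S=0$. Small positive multiples of $g^0$ prove part 1.

The maximum in part 2 is the extent of $\calR(0)$ along the $R_K$ axis, and it is at least $\Gamma(0)$. If it is zero, then $C_{\rm CSK}(0)=\Gamma(0)=0$. If it is positive, mixing a maximizer with a small amount of $g^0$ gives $\Gamma(0)>0$, and Theorem~\ref{thm:main} applies.
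\end{proof}

Two quantities remain undetermined: the key capacity of a silent channel, and the covert capacity when $R_0=0$ and $C_{\rm CSK}(0)=0$. In both cases $\calR$ can be too large.

\begin{theorem}[Failure on the Axes]\label{thm:fail}
\leavevmode
\begin{enumerate}
\item There are two channels with the same set $\calG$, both with $(1,0,0)\in\calR_1(0)$, whose covert capacities $C_{\rm CC}(0)$ are $1$ and $0$.
\item There is a silent channel with $(0,0,0.9)\in\calR_1(0)$ and $C_{\rm CSK}(0)\le0.8$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:fail}. By part 1, no formula in terms of $\calG$ gives the capacity region of every channel. The theorem also shows that the inner bound \cite[Theorem~2]{ZCW} needs a qualification. Its proof requires slack in $I(U;B)\ge I(U;E)$ and in $I(U;B)\ge I(U;S)$, and the stated rates need not be achievable when there is none.

\section{Conclusions and Open Problems}
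We have determined the covert secure capacity of every finite-dimensional quantum state-dependent channel, and the full message and key region of every channel for which that capacity is positive. The general formula is regularized, and we do not give a way to compute it. We have not determined the two quantities described before Theorem~\ref{thm:fail}. A strong converse, and the capacity with causal CSI, also remain open.

\appendices
\section{Proof of Lemma~\ref{lem:decor}}\label{app:decor}
The idea is to hide a fraction $\eta$ of correlated blocks among i.i.d.\ systems. This moves the entropy vector by an amount proportional to $\eta$, while restoring an exactly i.i.d.\ average costs only $O(\eta^2)$. We need two auxiliary lemmas. Let $\Sym$ denote averaging over all permutations of the systems.

\begin{lemma}\label{lem:dilute}
Let $\theta$ be a full-rank state, and let $\sigma$ be a state of $n$ systems each of which has marginal $\theta$. There is a constant $c=c(\sigma)\ge1$ such that, whenever $\eta\triangleq nm/N\le1/(2c)$, the state $\omega=\Sym\big(\sigma^{\otimes m}\otimes\theta^{\otimes(N-nm)}\big)$ satisfies
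\[
F^2(\omega,\theta^{\otimes N})\ge1-2c^2\eta^2.
\]
\end{lemma}
\begin{proof}
Give the operators on one system the inner product $\langle Y,Z\rangle=\Tr[\theta^{-1/2}Y^\dagger\theta^{-1/2}Z]$. On several systems use the tensor product inner product, with norm $\norm\cdot$. Since $\langle\theta,Z\rangle=\Tr Z$, there is an orthonormal basis $e_0=\theta,e_1,e_2,\dots$. For a string $x$, let $e_x=\bigotimes_te_{x_t}$, and let $|x|$ be the number of nonzero entries of $x$.

Expand $\sigma=\sum_x\sigma_xe_x$. Then $\sigma_0=1$, and $\sigma_x=0$ when $|x|=1$ because all marginals equal $\theta$. Put $a=\sum_{x\ne0}|\sigma_x|$. Let $a_k$ be the sum of the absolute values of the coefficients with $|x|=k$ in the expansion of $\sigma^{\otimes m}\otimes\theta^{\otimes(N-nm)}$. Then $a_0=1$, $a_1=0$, and $a_k=0$ for $k>nm$. For $0<z\le1$,
\[
\sum_ka_kz^k\le(1+az^2)^m\le e^{amz^2}.
\]
Taking $z^2=k/(nm)$ gives $a_k\le e^{ak}(nm/k)^{k/2}$ for $2\le k\le nm$.

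If $|x|=k$, then $\Sym(e_x)$ is the average of at least $\binom Nk\ge(N/k)^k$ distinct orthonormal vectors. Its squared norm is therefore at most $(k/N)^k$. Terms with different $k$ are orthogonal. With $c=e^{2a}$, the triangle inequality within each $k$ gives
\[
\norm\omega^2\le1+\sum_{k=2}^{nm}a_k^2\Big(\frac kN\Big)^k\le1+\sum_{k\ge2}(c\eta)^k\le1+2c^2\eta^2.
\]
The sandwiched R\'enyi divergences of $\omega$ from $\theta^{\otimes N}$ of orders $\frac12$ and $2$ are $-\log F^2$ and $\log\norm\omega^2$. This divergence is nondecreasing in its order \cite{ML13}, so $F^2\ge1/\norm\omega^2\ge1-2c^2\eta^2$.
\end{proof}

For an ensemble $\nu_{WY^N}$, draw $W$ and then draw an eigenvalue $\lambda$ of the conditional state $\nu_W$, each eigenvalue with probability equal to its value. A sequence of ensembles \emph{concentrates at} $\beta$ if $-\frac1N\log\lambda\to\beta$ in probability as $N\to\infty$.

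\begin{lemma}\label{lem:entropy}
Let $\dim Y\le D$. Suppose that $\nu_{WY^N}$ concentrates at $\beta\in[0,\log D]$, and that the ensembles $\tau_{WY^N}$ satisfy $\liminf F^2(\nu,\tau)\ge1-\epsilon$. Then
\[
\limsup_{N\to\infty}\Big|\tfrac1NH(Y^N|W)_\tau-\beta\Big|\le\epsilon\log D.
\]
\end{lemma}
\begin{proof}
For a projector $\Pi$, monotonicity of fidelity gives $F(\nu,\tau)\le\sqrt{\Tr\Pi\tau}+\sqrt{1-\Tr\Pi\nu}$. Hence
\begin{equation}\label{eq:transfer}
\Tr\Pi\nu\to1\quad\Longrightarrow\quad\Tr\Pi\tau\ge1-\epsilon-o(1).
\end{equation}
Fix $\gamma>0$. For each $w$, let $\Pi_w$ project onto the eigenvalues of $\nu_w$ that are at least $2^{-N(\beta+\gamma)}$. Its rank is at most $2^{N(\beta+\gamma)}$, and \eqref{eq:transfer} applies to $\Pi=\sum_w\proj w\otimes\Pi_w$. Pinching by $\{\Pi,\bbI-\Pi\}$ does not decrease entropy, so
\[
H(Y^N|W)_\tau\le1+N(\beta+\gamma)+(\epsilon+o(1))N\log D.
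\]

For the lower bound we may assume $\beta>2\gamma$. Let $Q_w$ project onto the eigenvalues of $\tau_w$ that exceed $2^{-N(\beta-2\gamma)}$, and let $Q=\sum_w\proj w\otimes Q_w$. The rank of $Q_w$ is at most $2^{N(\beta-2\gamma)}$, so
\[
\Tr Q\nu\le\bbP\{\lambda>2^{-N(\beta-\gamma)}\}+2^{-N\gamma}\to0.
\]
Applying \eqref{eq:transfer} to $\bbI-Q$ gives $H(Y^N|W)_\tau\ge(1-\epsilon-o(1))N(\beta-2\gamma)$. Now let $\gamma\to0$.
\end{proof}

We now prove Lemma~\ref{lem:decor}. Let $D$ bound the dimensions of the $Y_j$, and measure distances between vectors in the maximum norm. The set $\calH=\calH(\theta)$ is nonempty and compact.

\subsubsection*{Step 1 (Exact Average Marginal)}
We show that $\bar\rho=\theta$ implies $h(\rho)\in\calH$. The ensemble $\rho_{UX^n}$ is supported on the $n$th tensor power of the support of $\theta$, so we may take $\theta$ to have full rank. Apply a uniform cyclic shift to the systems and append the shift to $U$. This leaves $h(\rho)$ unchanged, and now every marginal of $\sigma=\rho_{X^n}$ equals $\theta$. Let $c=c(\sigma)$ and fix $0<\eta<1/(2c)$.

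Let $\rho'_{U'X^{n'}}$ be any ensemble with average $\theta^{\otimes n'}$. Put $N=nm+n'r$, and let $m,r\to\infty$ with $nm/N\to\eta$. Form $\rho^{\otimes m}\otimes\rho'^{\otimes r}$ and permute its $N$ systems uniformly at random. Let $W$ consist of the permutation and all $m+r$ labels, and call the resulting ensemble $\nu_{WX^N}$. Its average $\nu_{X^N}$ is the state $\omega$ of Lemma~\ref{lem:dilute}.

By Uhlmann's theorem, $\theta^{\otimes N}$ has an extension $\tau_{WX^N}$ with $F(\nu,\tau)\ge F(\omega,\theta^{\otimes N})$. Measuring $W$ preserves $\nu$ and $\tau_{X^N}$ and does not decrease the fidelity. So we may take $\tau$ to be an ensemble, and then
\[
h(\tau)\in\calH,\qquad\liminf F^2(\nu,\tau)\ge1-2c^2\eta^2.
\]

Apply $\Lambda_j^{\otimes N}$ to both ensembles. This does not decrease the fidelity either. Given $W$, the output of $\nu$ is a permuted tensor product of $m+r$ blocks, and the labels of the blocks are independent. Hence $-\log\lambda$ is a sum of $m$ i.i.d.\ bounded variables with mean $nh_j(\rho)$ and $r$ i.i.d.\ bounded variables with mean $n'h_j(\rho')$. By the law of large numbers, this output concentrates at $\eta h_j(\rho)+(1-\eta)h_j(\rho')$. Lemma~\ref{lem:entropy}, applied for every $j$ to the same $\tau$, gives
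\begin{equation}\label{eq:step}
\dist\big(\eta h(\rho)+(1-\eta)h',\,\calH\big)\le2c^2\eta^2\log D
\end{equation}
for $h'=h(\rho')$. The constant $c$ does not depend on $\rho'$, so \eqref{eq:step} holds for every $h'\in\calH$.

Let $d=\dist(h(\rho),\calH)$, and choose $h'\in\calH$ at distance $d$ from $h(\rho)$. The point in \eqref{eq:step} is at distance $(1-\eta)d$ from $h(\rho)$, and so at distance at least $\eta d$ from $\calH$. Therefore $d\le2c^2\eta\log D$. Letting $\eta\to0$ gives $d=0$.

\subsubsection*{Step 2 (Correcting the Support)}
Let $P$ project onto the support of $\theta$, and define the channel $\mathcal F(Z)=PZP+\Tr[(\bbI-P)Z]\,\theta$. Apply it to the systems of an ensemble $\rho_{UX^n}$ one at a time, as in \cite{LS09}. With $w_t=\Tr[(\bbI-P)\rho_{X_t}]$, the $t$th application changes the state by at most $2\sqrt{w_t}+w_t\le3\sqrt{w_t}$ in trace norm. It leaves the joint state of $U$ and the other systems unchanged. So the change in $H(Y_j^n|U)$ equals the change in the conditional entropy of the $t$th output given $U$ and the other outputs. By \eqref{eq:afw}, this is at most $\kappa_D(\frac32\sqrt{w_t})$. By concavity, $h$ changes in total by at most $\kappa_D\big(\frac32\sqrt{\Tr[(\bbI-P)\bar\rho]}\big)$.

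This bound vanishes along the sequence $\rho^{(i)}$, and the new average marginals $\mathcal F(\bar\rho^{(i)})$ still tend to $\theta$. We may therefore assume that all systems are supported on the support of $\theta$.

\subsubsection*{Step 3 (Padding)}
Fix an integer $k$. The operator $\chi_i=(k+1)\theta-k\bar\rho^{(i)}$ has unit trace and tends to $\theta$ within the support of $\theta$. So it is a state for large $i$. If $\rho^{(i)}$ has length $n_i$, then the ensemble $(\rho^{(i)})^{\otimes k}\otimes\chi_i^{\otimes n_i}$ has average marginal exactly $\theta$. Its entropy vector lies in $\calH$ by Step~1, and it is within $(\log D)/(k+1)$ of $h(\rho^{(i)})$. Letting $i\to\infty$ and then $k\to\infty$ proves the lemma.\hfill$\square$

\section{Proof of Theorem~\ref{thm:single}}\label{app:single}
The receiver's output is now $Y=(B,S)$. The stated inequalities are \eqref{eq:poly} for the one-letter ensemble with label $(W,S)$, so the stated region is contained in $\calR(R_0)$. By Carath\'eodory's theorem the alphabet of $W$ can be bounded, so these one-letter triples form a compact set. It remains to dominate the triple of an admissible ensemble $\rho_{UA^nS^n}$ by one of them.

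Dephase $S^n$, and in the classical case also $A^n$. This preserves admissibility, $g_B$, and $g_E$, and it does not increase $g_S$. Next refine $U$ as follows.
\begin{itemize}
\item In the classical case, append $S^n$ to $U$. Then $ng_B$ and $ng_S$ increase by $H(S^n|U)$, and $ng_E$ increases by at most this amount.
\item In the Hadamard case, append $S^n$ and the label of a pure-state decomposition of the conditional input. Both $S^n$ and $E^n$ can be simulated from $Y^n$, so $g_B$ increases at least as much as $g_S$ and $g_E$.
\end{itemize}
In both cases $\calP(g)$ does not shrink, and now $g_S=H(S)$.

We claim that there are labels $W_t$ for the $t$th input, each determining $S_t$, such that
\begin{equation}\label{eq:sl}
H(Y^n|U)\ge\sum_tH(Y_t|W_t),\qquad H(Y^n|U)-H(E^n|U)=\sum_t\big[H(Y_t|W_t)-H(E_t|W_t)\big].
\end{equation}

In the classical case take $W_t=(U,Y^{t-1},E_{t+1}^n)$, as in \cite{CK78}. Since the channel is memoryless, $W_t-(A_t,S_t)-(B_t,E_t)$ is a Markov chain. The inequality is the chain rule followed by conditioning. The equality telescopes, because its $t$th summand is $H(Y^t,E_{t+1}^n|U)-H(Y^{t-1},E_t^n|U)$.

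In the Hadamard case we follow Shor's argument \cite{Shor02}. Let $O_t$ be the measurement outcome from which $E_t$ is prepared. Let $W_t$ consist of $(U,O^{t-1})$ and the label of a pure-state decomposition of the conditional state of $A_t$. Pure inputs give equal entropies at the two outputs, so both sides of the equality in \eqref{eq:sl} vanish. By data processing and concavity,
\[
H(Y^n|U)=H(E^n|U)=\sum_tH(E_t|U,E^{t-1})\ge\sum_tH(E_t|U,O^{t-1})\ge\sum_tH(E_t|W_t)=\sum_tH(Y_t|W_t).
\]

Let $T$ be uniform on $\{1,\dots,n\}$, and put $W=(W_T,T)$. This one-letter ensemble has average $\bar\rho\in\Theta$. We have $H(Y^n)\le nH(Y_T)$ and $H(E^n)=nH(\rho_0)$. So \eqref{eq:sl} gives $g_B\le I(W;Y)$ and $g_B-g_E\le I(W;Y)-I(W;E)$, while $g_S=I(W;S)$. This is the required domination. The last sentence of the theorem follows from Theorem~\ref{thm:main}.\hfill$\square$

\section{Proof of Theorem~\ref{thm:fail}}\label{app:fail}
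Both parts use the following lemma. It says that a long key cannot be decoded from a nearly uniform string unless many of its bits are free of noise.

\begin{lemma}\label{lem:nogo}
Fix $p\in(0,\frac12)$ and $r>0$. For each $n$, let $K$ take values in a set $\calK$ with $\log|\calK|=nr+o(n)$, let $Z^n\in\{0,1,\perp\}^n$ and $Y^n\in\{0,1\}^n$, and put $T=\{t:Z_t=\perp\}$. Suppose that
\begin{itemize}
\item given $(K,Z^n,Y_T)$, the bits $Y_t\oplus Z_t$, $t\notin T$, are i.i.d.\ Bernoulli$(p)$;
\item the laws of $K$ and of $Y^n$ are each within $o(1)$ of uniform in total variation;
\item $\bbP\{f(Y^n)\ne K\}\to0$ for some functions $f$.
\end{itemize}
Then $\bbP\{|T|\le\alpha n\}\to0$ for every $0\le\alpha<r\ln2$.
\end{lemma}
\begin{proof}
Write $Y=Y^n$. Let $\gamma=n^{-2/3}$, and let $\xi$ be an independent string of i.i.d.\ Bernoulli$(\gamma)$ bits. Obtain $Y'$ from $Y$ by adding $\xi$ only outside $T$. Given $(K,Z^n,Y_T)$, the relative entropy between the laws of $Y'$ and $Y$ is $O(n\gamma^2)=o(1)$. By Pinsker's inequality, $\bbP\{f(Y')\ne K\}\to0$.

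Let $\mu$ be the uniform law on $\{0,1\}^n$, let $D_k=f^{-1}(k)$, and define
\[
\calK_0=\{k:\mu(D_k)\le n/|\calK|\},\qquad\calY_0=\{y:\bbP\{Y=y\}\le2\mu(y)\}.
\]
At most $|\calK|/n$ keys lie outside $\calK_0$. Near-uniformity therefore gives $\bbP\{K\in\calK_0\}\to1$ and $\bbP\{Y\in\calY_0\}\to1$. So the event
\[
\calE=\{|T|\le\alpha n,\ Y\in\calY_0,\ f(Y)=f(Y')\in\calK_0\}
\]
has probability $\bbP\{|T|\le\alpha n\}-o(1)$. Given $\calE$, the string $\xi$ vanishes on $T$ with probability at least $(1-\gamma)^{\alpha n}$, and then $Y'=Y\oplus\xi$.

The small-set expansion theorem \cite[Section~9.5]{ODonnell} states that $\bbP\{\tilde Y\in D,\ \tilde Y\oplus\xi\in D\}\le\mu(D)^{1/(1-\gamma)}$ for every set $D$, where $\tilde Y$ is uniform and independent of $\xi$. Hence
\[
(1-\gamma)^{\alpha n}\,\bbP(\calE)\le\bbP\{Y\in\calY_0,\ f(Y)=f(Y\oplus\xi)\in\calK_0\}\le2\sum_{k\in\calK_0}\mu(D_k)^{1+\gamma}\le2\Big(\frac n{|\calK|}\Big)^\gamma.
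\]
Thus $\bbP(\calE)\le2\exp\{-\gamma n(r\ln2-\alpha-o(1))\}\to0$.
\end{proof}

In the examples below the receiver's output is classical, so the decoder may be taken to be deterministic.

\subsubsection*{Proof of Part 1}
Both channels are classical, with trivial $S$, $B=E$, and a uniformly distributed innocent input. The first is a noiseless binary channel. The second consists of two parallel binary symmetric channels with crossover probability $p$, where $h_2(p)=\frac12$. Each has Shannon capacity $1$, attained by the uniform input. So both have $\calG=\{(t,0,t):0\le t\le1\}$ and $(1,0,0)\in\calR_1(0)$.

Uncoded transmission over the first channel is perfectly covert, so its covert capacity is $1$. Suppose that a code for the second has $R_1>0$. Its $2n$ output bits are nearly uniform by \eqref{eq:cov}. Apply Lemma~\ref{lem:nogo} with length $2n$, with $M_1$ as $K$, with the input bits as $Z^{2n}$, and with $\alpha=0$. Since $T$ is always empty, this is a contradiction.

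\subsubsection*{Proof of Part 2}
Let $S$ be a qubit with $\rho_S=\bbI/2$. Let $A$ have the orthonormal basis consisting of $\ket\perp$ and $\ket{x,y}$ for $x,y\in\{0,1\}$, and let $\phi_0=\proj\perp$. With $p=0.01$, define
\[
\ket{\psi_x}=\sqrt{1-p}\,\ket{x,x}_A\ket x_S+\sqrt p\,\ket{x,x\oplus1}_A\ket{x\oplus1}_S.
\]
Let $V_0$ be the span of the orthonormal vectors $\ket\perp\ket0$, $\ket\perp\ket1$, $\ket{\psi_0}$, $\ket{\psi_1}$. The channel makes the projective measurement given by these four vectors and the complement of $V_0$.
\begin{itemize}
\item On outcome $\ket\perp\ket y$, it outputs $B=E=y$.
\item On outcome $\ket{\psi_x}$, the bit $B$ is $x$ flipped with probability $p$, and $E$ is an independent uniform bit.
\item On the remaining outcome, $B=0$ and $E$ is an alarm symbol.
\end{itemize}
Thus $\rho_0$ is a uniform bit with no alarm, and $V\subseteq V_0$. For operators supported on $V_0$, the map $\calN_B$ agrees with measuring $S$ in the standard basis. So the channel is silent. The equiprobable ensemble $\{\psi_0,\psi_1\}$ is admissible, with $g_B=g_S=1-h_2(p)>0.9$ and $g_E=0$. Hence $(0,0,0.9)\in\calR_1(0)$.

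Suppose that some achievable triple has $R_K\ge0.8$. By \eqref{eq:cov}, the probability of any alarm vanishes. By gentle measurement, $\hat\rho_{A^nS^n}$ is then within $o(1)$ of its compression to $V_0^{\otimes n}$. Since $S^n$ is maximally mixed, $B^n$ is nearly uniform. Put $Z_t=x$ on outcome $\ket{\psi_x}$, and $Z_t=\perp$ otherwise. Lemma~\ref{lem:nogo} applies with $Y^n=B^n$ and $\alpha=0.55<0.8\ln2$. So, with probability tending to one, $|T|>0.55n$ and there is no alarm.

In the absence of an alarm, $B_t=E_t$ for $t\in T$. For $t\notin T$, they differ with probability $\frac12$. The average probability that $B_t\ne E_t$ is therefore at most $0.225+o(1)$. By Fano's inequality, \eqref{eq:rel}, and \eqref{eq:cov},
\[
nR_K-o(n)\le H(K|E^n)\le H(B^n|E^n)+o(n)\le nh_2(0.225)+o(n).
\]
Since $h_2(0.225)<0.77$, this is a contradiction.\hfill$\square$

\end{document}
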